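\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\toP}{\stackrel{P}{\rightarrow}}

\begin{document}

\begin{center}
{\Large \bf Percolation on $\ZZ^d$ merged with a classical random graph:
A short proof of the phase transition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the union of subcritical bond percolation on a box of
$\ZZ^d$ with an independent random graph $G(n,c/n)$. Turova and Vallier
located its phase transition, bounded the largest component below the
transition by an explicit multiple of $\log n$, and found the size of
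the giant component above it. We give a short elementary proof of their
theorem, with the same constants. Two deterministic inequalities compare
the components with one sum of conditionally independent random
variables. The subcritical bound is then Markov's inequality for the
exponential of this sum, and the size of the giant component follows
from its mean and variance.
\end{abstract}

\section{Introduction.}

Let $d\geq 1$, $B(N)=\{-N,\ldots,N\}^d$ and $n=|B(N)|$. The random graph
$G_N(p,c)$ has vertex set $B(N)$. Each pair of lattice neighbours carries
a {\it short-range} edge with probability $p$, each pair of distinct
vertices carries a {\it long-range} edge with probability $c/n$, and all
these choices are independent. We write $C_1(G)$ for the number of
vertices in a largest component of a graph $G$.

Let $C$ be the open cluster of the origin in bond percolation on $\ZZ^d$
with parameter $p$, and let $p_c(d)$ be the critical probability. Recall
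that $\EE|C|<\infty$ for $p<p_c(d)$ (see \cite{G}, Chapter 5). Our aim is
to give a simple proof of the following theorem of Turova and Vallier
\cite{TV}.

\begin{theo}\label{T}
Let $d\geq 1$ and $0\leq p<p_c(d)$, and put $c^{cr}(p)=1/\EE|C|$.

\medskip
\noindent
i) Suppose that $0<c<c^{cr}(p)$. Let $y$ be the root of
$\EE\, c|C|e^{c|C|y}=1$, and let
\begin{equation}\label{alp}
\alpha(p,c)=\left(c+cy-\EE\, ce^{c|C|y}\right)^{-1}.
\end{equation}
Then for every $\alpha>\alpha(p,c)$
\begin{equation}\label{sub}
\PP\left\{C_1\big(G_N(p,c)\big)>\alpha\log n\right\}\rightarrow 0
\quad\mbox{as } N\rightarrow\infty .
\end{equation}

\noindent
ii) Suppose that $c\geq c^{cr}(p)$. Then
\begin{equation}\label{sup}
\frac{C_1\big(G_N(p,c)\big)}{n}\toP\beta
\quad\mbox{as } N\rightarrow\infty ,
\end{equation}
where $\beta$ is the largest solution of
\begin{equation}\label{be}
\beta=1-\EE\, e^{-c\beta|C|}.
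\end{equation}
\end{theo}

\begin{rem}\label{R}
{\rm Part i) presupposes that the root $y$ exists, which requires $c>0$.
In \cite{TV} existence is inferred from convexity. One must also exclude
a jump of $\EE\, c|C|e^{c|C|y}$ from a value below $1$ to $+\infty$. We
do this in Section \ref{Sroot}, which is independent of the rest of the
proof.}
\end{rem}

The proof in \cite{TV} contracts the percolation clusters and treats the
result as an inhomogeneous random graph. Part ii) is then derived from
the theory of Bollob\'as, Janson and Riordan \cite{BJR}. Part i) uses a
large deviation theorem for the number of clusters, Talagrand's
inequality, and two successive comparisons with a multi-type branching
process. Turova \cite{T} extended the branching process argument to a
class of rank 1 graphs, and showed that the constant in part i) is sharp.
Janson and Spencer \cite{JS} proved a version of part ii) for a general
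initial graph, again by means of \cite{BJR}.

The shortest earlier route to part ii) that we know goes through a
theorem of Limic \cite{L}. It identifies the component weights of a
rank 1 graph, in law, with the lengths of the excursions of a certain
walk above its past infimum. One then finds the limit of the walk and
examines its excursions. This was done, together with the finer analysis
of fluctuations, by Corujo, Lemaire and Limic \cite{CLL} for the
classical random graph and by Clancy \cite{C} for rank 1 graphs.

Our proof is closest to this last approach, but it needs neither the
encoding theorem nor the analysis of excursions, and it gives both parts
of Theorem \ref{T}. We list the vertices one at a time. At each step we
toss a coin for {\it every} vertex of the box, although only the coins of
unlisted vertices create long-range edges. Let $F(t)$ be the total size
of the percolation clusters in which some coin has succeeded during the
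first $t$ steps. Given the clusters, $F(t)$ is a sum of independent terms,
and it does not depend on the course of the exploration. A component can
end at step $t$ only if $F(t)\leq t$. The first component can continue
beyond step $t$ only if $F(t)$ and the size of the initial cluster add up
to more than $t$. Nothing else about the components is needed. In
particular, we use no branching process, no sprinkling, and no
preliminary bound on the size of the largest cluster or component.

The devices behind this argument are classical. Drawing the randomness of
each vertex in advance goes back to Sellke \cite{S}, and the binomial form
of the exploration appears in Martin-L\"of \cite{ML} and Karp \cite{K}.
Ball, Mollison and Scalia-Tomba \cite{BMS} use a related construction for
epidemics with local and global contacts. Janson and Luczak \cite{JL}
compare an exploration with a process that ignores its restarts, and
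Krivelevich and Sudakov \cite{KS} also find a giant component as a long
stretch of a search without a restart. The process $F(t)-t$ is a discrete
analogue of the walk in \cite{L}. Our contribution is the reduction of the
whole of Theorem \ref{T}, including the sharp constant (\ref{alp}), to the
two inequalities just described.

\section{Proof}

Fix $p<p_c(d)$ and $c>0$. Take $N$ so large that $n>c$, and write
$q=1-c/n$ and $C_1=C_1(G_N(p,c))$. Let $H$ be the graph on $B(N)$ formed
by the short-range edges. We call the connected components of $H$
{\it clusters}, and keep the word {\it component} for $G_N(p,c)$. The
cluster containing $v$ is $K(v)$. A subscript $H$ denotes conditioning
on $H$.

\subsection{An exploration of $G_N(p,c)$.}

Let $v_1$ be a uniformly chosen vertex of $B(N)$, and let $\xi_t(w)$,
$1\leq t\leq n$, $w\in B(N)$, be Bernoulli variables with mean $c/n$. We
take $H$, $v_1$ and all the $\xi_t(w)$ to be independent. We construct the
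long-range edges together with a list $v_1,\ldots,v_n$ of the vertices.
Step $t$, for $t=1,\ldots,n-1$, is as follows.
\begin{quote}
Join $v_t$ by a long-range edge to each $w\notin\{v_1,\ldots,v_t\}$ with
$\xi_t(w)=1$. Let $v_{t+1}$ be the lexicographically first unlisted vertex
joined to $\{v_1,\ldots,v_t\}$ by an edge of either type. If there is
none, call $t$ a {\it break}, and let $v_{t+1}$ be the lexicographically
first unlisted vertex.
\end{quote}
We count $0$ and $n$ as breaks too.

Each pair of vertices is decided exactly once, by a variable independent
of $H$, $v_1$ and all earlier decisions. Hence the graph we obtain is
distributed as $G_N(p,c)$, and $v_1$ is independent of it. At a break $t$
no edge leaves $\{v_1,\ldots,v_t\}$, while at any other time $v_{t+1}$ is
joined to an earlier vertex. So the components are exactly the sets
$\{v_{a+1},\ldots,v_b\}$, where $a<b$ are consecutive breaks.

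Say that a cluster $K$ is {\it hit by time $t$} if $\xi_i(w)=1$ for some
$i\leq t$ and $w\in K$, whether or not this variable was used above.
Define
\begin{equation}\label{F}
F(t)=\sum_K |K|\,\mathbf{1}\{K\mbox{ is hit by time }t\}.
\end{equation}
Given $H$, the indicators in (\ref{F}) are independent of each other and
of $v_1$, and their means are $1-q^{t|K|}$.

\begin{lem}\label{L1}
Let $1\leq t\leq n$.

\noindent
a) If $t$ is a break, then $F(t)\leq t$.

\noindent
b) If the component of $v_1$ has more than $t$ vertices, then
$|K(v_1)|+F(t)>t$.
\end{lem}

\noindent
{\bf Proof.} a) If $\xi_i(w)=1$ with $i\leq t$, then $w$ is one of
$v_1,\ldots,v_i$ or is joined to $v_i$. No edge leaves
$\{v_1,\ldots,v_t\}$, so this set contains $w$, and with it $K(w)$. Thus
it contains every cluster hit by time $t$.

b) None of $1,\ldots,t$ is a break, so each $v_j$ with $2\leq j\leq t+1$
is joined to some $v_i$ with $i<j$. If the edge is long-range, then
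$\xi_i(v_j)=1$, and $K(v_j)$ is hit by time $t$. If it is short-range,
then $K(v_j)=K(v_i)$. By induction, each of $v_1,\ldots,v_{t+1}$ lies in
$K(v_1)$ or in a cluster hit by time $t$. \hfill$\Box$

\medskip

Given a graph with $C_1>t$, the vertex $v_1$ falls in a component of more
than $t$ vertices with probability at least $t/n$. Part b) therefore
gives
\begin{equation}\label{up}
\PP_H\{C_1>t\}\leq\frac{n}{t}\,\PP_H\big\{|K(v_1)|+F(t)>t\big\}.
\end{equation}

\subsection{On the distribution of the cluster sizes.}

For $z>0$ put
\[
g(z)=\EE\, z^{|C|},\qquad
g_N(z)=\EE_H\, z^{|K(v_1)|}
=\frac1n\sum_{v\in B(N)}z^{|K(v)|}
=\frac1n\sum_K|K|\,z^{|K|}.
\]
We regard $H$ as the restriction to $B(N)$ of percolation on $\ZZ^d$.
Then $K(v)$ is contained in the open cluster $C(v)$ of $v$ in $\ZZ^d$.

\begin{lem}\label{L2}
If $g(z)<\infty$, then $g_N(z)\toP g(z)$ as $N\rightarrow\infty$.
\end{lem}

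\noindent
{\bf Proof.} Fix an integer $R$. The variable
$z^{|K(v)|}\mathbf{1}\{|K(v)|\leq R\}$ is bounded, and depends only on the
edges in the lattice ball of radius $R$ around $v$. For all but $o(n)$
vertices this ball lies in $B(N)$, and then the mean of the variable is
$\EE(z^{|C|};|C|\leq R)$. The average of these variables over $v$ has
variance $O(1/n)$, since disjoint balls are independent. So it tends in
probability to $\EE(z^{|C|};|C|\leq R)$.

The remaining part of $g_N(z)$ is nonnegative. Its mean is at most $z^R$
if $z<1$, and at most $\EE(z^{|C|};|C|>R)$ if $z\geq1$, because
$K(v)\subseteq C(v)$. Both bounds are uniform in $N$ and tend to zero as
$R\rightarrow\infty$. \hfill$\Box$

\subsection{Proof of Theorem \ref{T} in the subcritical case
$c<c^{cr}(p)$.}

Since $c\,\EE|C|<1$, the root $y$ is positive. Put $z=e^{cy}>1$. The
inequality $e^u-1<ue^u$, valid for $u>0$, gives
$g(z)-1<y\,\EE\, c|C|e^{c|C|y}=y$. Hence $g(z)$ is finite, and
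\begin{equation}\label{rate}
\log z-c\big(g(z)-1\big)=\frac{1}{\alpha(p,c)}>0 .
\end{equation}
By independence in (\ref{F}) and the bound $1-q^{t|K|}\leq ct|K|/n$,
\begin{align*}
\EE_H\, z^{F(t)}
&=\prod_K\Big(1+\big(1-q^{t|K|}\big)\big(z^{|K|}-1\big)\Big)\\
&\leq\exp\Big\{\frac{ct}{n}\sum_K|K|\big(z^{|K|}-1\big)\Big\}
=e^{ct(g_N(z)-1)} .
\end{align*}
Markov's inequality for $z^{|K(v_1)|+F(t)}$ now turns (\ref{up}) into
\begin{equation}\label{ch}
\PP_H\{C_1>t\}\leq
n\,g_N(z)\exp\Big\{-t\Big(\log z-c\big(g_N(z)-1\big)\Big)\Big\}.
\end{equation}
Take $t=\lfloor\alpha\log n\rfloor$. By Lemma \ref{L2} and (\ref{rate}),
the logarithm of the right side of (\ref{ch}), divided by $\log n$, tends
in probability to $1-\alpha/\alpha(p,c)<0$. Thus
$\PP_H\{C_1>\alpha\log n\}\toP0$, and (\ref{sub}) follows by bounded
convergence. \hfill$\Box$

\subsection{Proof of Theorem \ref{T} in the critical and supercritical
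cases.}

The function $\varphi(x)=1-g(e^{-cx})$ is continuous and strictly concave
on $[0,\infty)$, with $\varphi(0)=0$ and $\varphi<1$. By (\ref{be}), its
largest fixed point is $\beta$. Hence $0\leq\beta<1$, and
\begin{equation}\label{sign}
\varphi(x)>x\ \mbox{ for }0<x<\beta,\qquad
\varphi(x)<x\ \mbox{ for }x>\beta .
\end{equation}

Fix $0<x\leq1$ and let $t=\lfloor xn\rfloor$, so that
$q^t\rightarrow e^{-cx}$. Since $g_N$ is increasing and $g$ is continuous
on $(0,1)$, Lemma \ref{L2} gives
\[
\frac1n\,\EE_H F(t)=1-g_N(q^t)\toP\varphi(x).
\]
Moreover, $kq^{tk}\leq ke^{-ctk/n}\leq n/(ct)$ for all $k\geq1$, so
\[
\mathbf{Var}_H F(t)\leq\sum_K|K|^2q^{t|K|}\leq\frac{n^2}{ct}=O(n).
\]
By Chebyshev's inequality,
\begin{equation}\label{lln}
\frac1n\,F(\lfloor xn\rfloor)\toP\varphi(x).
\end{equation}
The left side is nondecreasing in $x$ and $\varphi$ is continuous.
Applying (\ref{lln}) on a fine finite grid, we see that it holds uniformly
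on compact subintervals of $(0,1]$.

\medskip
\noindent
{\it Upper bound.} Let $\beta<x\leq1$ and $t=\lfloor xn\rfloor$. We have
$|K(v_1)|/n\toP0$, because $|K(v_1)|$ is stochastically dominated by
$|C|$. By (\ref{lln}) and (\ref{sign}),
\[
\frac1n\big(|K(v_1)|+F(t)\big)\toP\varphi(x)<x .
\]
Since $n/t$ is bounded, taking expectations in (\ref{up}) gives
$\PP\{C_1>xn\}\rightarrow0$. This proves (\ref{sup}) when $\beta=0$.

\medskip
\noindent
{\it Lower bound.} Let $\beta>0$ and $0<\varepsilon<\beta/2$. By
(\ref{sign}), the function $\varphi(x)-x$ has a positive minimum on
$[\varepsilon,\beta-\varepsilon]$. So, with probability tending to one,
$F(t)>t$ for all integers $t\in[\varepsilon n,(\beta-\varepsilon)n]$. By
Lemma \ref{L1}a), none of these integers is then a break. The
corresponding vertices $v_t$ lie in a single component, and
$C_1\geq(\beta-2\varepsilon)n-1$. As $\varepsilon$ is arbitrary,
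(\ref{sup}) follows. \hfill$\Box$

\subsection{On the existence of the root $y$.}\label{Sroot}

It remains to settle the point raised in Remark \ref{R}. We adapt the
tree-graph bound of Aizenman and Newman \cite{AN}. A differential
inequality of the same form is familiar for lattice trees \cite{BFG}.

We use the BK inequality \cite{BK} in the following form. Suppose that
each of three events asserts that some member of a given family of finite
edge sets is open. Then the probability that all three occur on pairwise
disjoint edge sets is at most the product of their probabilities. (For
finitely many edges see also \cite{G}, Section 2.3; the form above follows
by a monotone limit.)

\begin{prop}\label{P}
If $0<c<c^{cr}(p)$, then the equation $\EE\, c|C|e^{c|C|y}=1$ has exactly
one root.
\end{prop}

\noindent
{\bf Proof.} The function $h(z)=\EE\,|C|z^{|C|}$, $z>0$, is strictly
increasing where it is finite. Also $h(1)<1/c$, and $h(z)\geq z$ for
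$z\geq 1$. So it suffices to show that $h$ is continuous as a map from
$[1,\infty)$ to $[0,\infty]$.

For $k\geq0$, let $D_k(u,x)$ be the event that some finite open tree with
at least $k$ edges contains $u$ and $x$. For every $u$,
\[
\sum_{x\in\ZZ^d}\PP\{D_k(u,x)\}=\EE\big(|C|;|C|>k\big)=:a_k .
\]
Suppose that $|C|>k$ and $x,x'\in C$. Take an open spanning tree of $C$,
and let $u$ be the vertex common to the three tree paths between $0$, $x$
and $x'$. By distributing the branches at $u$, we split the tree into
three edge-disjoint subtrees which all contain $u$ and which contain $0$,
$x$ and $x'$ respectively. (A subtree may consist of $u$ alone.) Together
they have at least $k$ edges. Hence $D_i(0,u)$, $D_j(u,x)$ and $D_l(u,x')$
occur disjointly for some $i,j,l\geq0$ with $i+j+l=k$. Applying the BK
inequality and summing over $x$, $x'$ and $u$, we get
\begin{equation}\label{tree}
ka_k\leq\EE\big(|C|^2;|C|>k\big)\leq\sum_{i+j+l=k}a_ia_ja_l .
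\end{equation}

Let $A(z)=\sum_{k\geq0}a_kz^k$, with partial sums $A_m(z)\geq a_0\geq1$.
By (\ref{tree}), $0\leq A_m'\leq A_m^3$ on $[1,\infty)$, so $A_m^{-2}$ is
$2$-Lipschitz there. The same holds for the pointwise limit $A^{-2}$,
where $\infty^{-2}=0$. Thus $A$ is continuous as a map from $[1,\infty)$
to $[1,\infty]$. The case $k=0$ of (\ref{tree}) gives
$A(1)=\EE|C|^2\leq(\EE|C|)^3<\infty$. Therefore
$h(z)=\EE|C|+(z-1)A(z)$ is continuous as well. \hfill$\Box$

\end{document}
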